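\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Sublemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\up}{Up}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\IPC}{\operatorname{IPC}}
\newcommand{\CPC}{\operatorname{CPC}}
\newcommand{\JAN}{\operatorname{JAN}}
\newcommand{\MP}[1]{\mathcal{#1}}
\newcommand{\Tr}{\mathbb{T}}
\newcommand{\sm}{\smallsetminus}

\title[Natural intuitionistic initial segments]{Natural intuitionistic
initial segments for computing with partial information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

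\begin{abstract}
Every nonempty mass problem of noncomputable total functions determines an
initial segment of the Dyment-Muchnik lattice whose theory is exactly the
intuitionistic propositional calculus $\IPC$. So does every nonempty countable
unsolvable mass problem of partial functions. The low enumeration degrees
also model $\IPC$, although they do not form a splitting class. In the Dyment
lattice the corresponding statement fails for every singleton, but every
Dyment-Muchnik degree other than the least and the greatest contains a Dyment
degree whose initial segment models $\IPC$. In both lattices, such initial
segments occur below every degree strictly above the least nonzero one.
\end{abstract}

\maketitle

\section{Introduction}

Medvedev \cite{Medvedev} gave a computability-theoretic form to Kolmogorov's
reading of intuitionistic logic as a calculus of problems. A problem is
represented by its set of solutions, a set of total functions called a
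\emph{mass problem}. One problem reduces to another if a single Turing
functional turns all solutions of the second into solutions of the first.
Muchnik \cite{Muchnik} allowed the functional to depend on the solution. Each
reducibility gives a Brouwer algebra, and hence a propositional logic. In both
cases this is the Jankov logic $\JAN$, obtained by adding
$\neg p\lor\neg\neg p$ to the intuitionistic propositional calculus $\IPC$.

To reach $\IPC$ itself, one passes to the initial segment below a fixed
problem $\MP{A}$, so that $\MP{A}$ plays the part of falsity. Skvortsova
\cite{Skvortsova} found a suitable $\MP{A}$ in the Medvedev lattice, and Sorbi
and Terwijn \cite{SorbiTerwijn} found one in the Muchnik lattice. Kuyper
\cite{KuyperMuchnik, KuyperMedvedev} then gave more natural examples. For the
Muchnik lattice his tool was the notion of a \emph{splitting class}. This is a
nonempty countable downwards closed class of degrees such that, given a member
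$a$ and finitely many members $b_i\nleq a$, there is a member $c>a$ whose join
with each $b_i$ lies outside the class. The low Turing degrees are an example.

Dyment \cite{Dyment} replaced total functions by partial functions, and Turing
functionals by enumeration operators. The resulting structures are the Dyment
lattice and its nonuniform version, the Dyment-Muchnik lattice. Ganchev,
Shafer, Slaman, Sorbi and Soskova \cite{GSSSS} recently proved that each of
them has an initial segment with theory $\IPC$. Their example in the
Dyment-Muchnik lattice comes from a splitting class of enumeration degrees
built by iterated forcing, which they regard as open to the objection of being
ad hoc. They showed that Kalimullin's $\mathcal{K}$-pairs prevent three
natural candidates from being splitting classes, and they asked for a natural
one \cite[Question~5.17]{GSSSS}.

\subsection{The results}

Our main result, Theorem~\ref{thm:main}, shows that no special construction of
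the mass problem is needed.
\begin{quote}
\emph{Let $\MP{A}$ be a nonempty unsolvable mass problem, all but countably
many of whose members have total enumeration degree. Then the initial segment
of the Dyment-Muchnik lattice below $\MP{A}$ has theory $\IPC$.}
\end{quote}
This covers every nonempty unsolvable mass problem in the original sense of
Medvedev and Muchnik: the halting problem, the completions of Peano
arithmetic, the random sequences, and so on. It covers even the problem of
producing a noncomputable total function, which in the Muchnik lattice gives
classical logic. The theorem is proved in ZFC. Its hypothesis on the members
of $\MP{A}$ cannot be dropped (Remark~\ref{rem:sharp}).

We also show that two of the three candidates rejected in \cite{GSSSS} do
model $\IPC$ (Theorem~\ref{thm:countable}). The third consists of the c.e.\
sets and the quasi-minimal $\Sigma^0_2$ sets. We settle only its global
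version, without the restriction to $\Sigma^0_2$ sets. Thus we obtain the
natural initial segments that a natural splitting class was meant to provide.
We do not decide whether a natural splitting class exists.

The Dyment lattice is treated first, in Section~\ref{sec:Dyment}. There the
analogue of the main result is false, since no singleton gives $\IPC$
(Theorem~\ref{thm:singleton}). However, \emph{every} nonempty unsolvable mass
problem is Dyment-Muchnik equivalent to one that does give $\IPC$ in the Dyment
lattice (Theorem~\ref{thm:Dyment}). The main result is proved in
Section~\ref{sec:DM}. In Section~\ref{sec:all} we show that in both lattices
every degree strictly above the least nonzero one bounds a degree whose
initial segment has theory $\IPC$.

\section{Background and notations}

\subsection{Computability theory}

We identify finite sets with their canonical indices and partial functions
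with their graphs. So a partial function is a \emph{single-valued} set of
(codes of) pairs. An \emph{extension} of a partial function $\phi$ is a
partial function $\psi\supseteq\phi$. Every set $\Gamma\subseteq\omega$ acts as
an \emph{operator} by
\[
\Gamma(A)=\{x:(\exists D)[\langle x,D\rangle\in\Gamma \ \&\ D\subseteq A]\},
\]
where $D$ ranges over finite sets. The elements of $\Gamma$ are its
\emph{axioms}. The c.e.\ operators are the \emph{$e$-operators}, listed as
$\Phi_0,\Phi_1,\dots$, and $A\le_e B$ means that $A=\Phi_e(B)$ for some $e$. We
then say that $A$ is \emph{below} $B$. Operators are monotone, and
$\Gamma(A)\le_e\Gamma\oplus A$ uniformly.

A set has \emph{total degree} if it is $\equiv_e$ to a total function. On
total functions $\le_e$ agrees with $\le_T$. A non-c.e.\ set is
\emph{quasi-minimal} if all total functions below it are computable. The
\emph{enumeration jump} of $X$ is $J_e(X)=H_X\oplus(\omega\sm H_X)$, where
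$H_X=\{\langle e,x\rangle:x\in\Phi_e(X)\}$. We call $X$ \emph{low} if
$J_e(X)\le_T\emptyset'$. For total functions this is lowness in the usual
sense.

\subsection{Brouwer algebras and propositional logics}

A \emph{Brouwer algebra} is a bounded distributive lattice in which, for all
$a,b$, there is a least $c$ with $a\lor c\ge b$, written $a\to b$. Conjunction,
disjunction and implication are interpreted by $\lor$, $\wedge$ and $\to$, and
$\neg a$ is $a\to 1$. The \emph{theory} $\Th(\mathscr{L})$ consists of the
formulas that always take the value $0$, and it contains $\IPC$. An interval
$[a,b]$ with $a<b$ is a Brouwer algebra, with implication $a\lor(u\to v)$. The
following facts are standard; see \cite[Lemma~4]{Skvortsova} and
\cite[Chapters~2 and~7]{CZ}.

\begin{fact}\label{fact:alg}
If $z\nleq x$, then $u\mapsto x\lor u$ is a homomorphism from $[0,z]$ onto
$[x,x\lor z]$, and so $\Th([0,z])\subseteq\Th([x,x\lor z])$. If a homomorphism
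$\mathscr{L}_1\to\mathscr{L}_2$ sends only $0$ to $0$, then
$\Th(\mathscr{L}_2)\subseteq\Th(\mathscr{L}_1)$.
\end{fact}

For a preorder $P$, let $\up(P)$ be the Brouwer algebra of its upwards closed
subsets under reverse inclusion, and let $\Th(P)=\Th(\up(P))$. A map $h$ from
$P$ to a poset $Q$ is a \emph{$p$-morphism} if it is order preserving and,
whenever $h(x)\le q$, there is $y\ge x$ with $h(y)=q$. Let $\Tr_n$ be the tree
of all sequences over $\{0,\dots,n-1\}$ of length at most $n$.

\begin{fact}\label{fact:frames}
If an upwards closed subset of $P$ has a $p$-morphism onto $Q$, then
$\Th(P)\subseteq\Th(Q)$. Moreover, $\IPC=\bigcap_{n\ge2}\Th(\Tr_n)$.
\end{fact}

The second statement holds because $\IPC$ is complete for finite rooted trees,
and each of these is a $p$-morphic image of some $\Tr_n$.

\section{The Dyment lattice and the Dyment-Muchnik lattice}

Mass problems of partial functions and mass problems of sets give isomorphic
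lattices \cite[Section~5]{GSSSS}. We use sets, so from now on a \emph{mass
problem} is a subset of $2^\omega$. It is \emph{solvable} if it has a c.e.\
member. We write $\MP{A}\le_D\MP{B}$ if $\Phi(\MP{B})\subseteq\MP{A}$ for some
$e$-operator $\Phi$. We write $\MP{A}\le_{D,w}\MP{B}$ if every member of
$\MP{B}$ is above a member of $\MP{A}$. The two degree structures are the
\emph{Dyment lattice} $\mathscr{M}_D$ and the \emph{Dyment-Muchnik lattice}
$\mathscr{M}_{D,w}$. Both are Brouwer algebras. For unsolvable $\MP{A}$ we
abbreviate
\[
\Th_D(\MP{A})=\Th\big([\mathbf{0},[\MP{A}]_D]_{\mathscr{M}_D}\big),\qquad
\Th_{D,w}(\MP{A})=
\Th\big([\mathbf{0},[\MP{A}]_{D,w}]_{\mathscr{M}_{D,w}}\big).
\]

The \emph{tags} of a set $V$ are the $j$ with $2j\in V$, and its
\emph{content} is $\{a:2a+1\in V\}$. We put
\[
\bigsqcup_{j\in J}\MP{A}_j=\{\{j\}\oplus A: j\in J,\ A\in\MP{A}_j\},
\]
where the indices $j$ are numbers or finite objects coded by numbers. In
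$\mathscr{M}_D$ the meet is given by $\MP{A}\sqcup\MP{B}$, and the join and the
implication by
\[
\MP{A}\oplus\MP{B}=\{A\oplus B:A\in\MP{A},\,B\in\MP{B}\},\qquad
\MP{A}\to\MP{B}=\{\Gamma:\Gamma(\MP{A})\subseteq\MP{B}\}.
\]
To check the last formula, note that if
$\Phi(\MP{A}\oplus\MP{C})\subseteq\MP{B}$, then
$C\mapsto\{\langle x,D\rangle:x\in\Phi(D\oplus C)\}$ maps $\MP{C}$ into
$\MP{A}\to\MP{B}$.

For $\mathscr{M}_{D,w}$, let
\[
\MP{I}_{\MP{A}}=\{X:(\forall A\in\MP{A})[A\nleq_e X]\},
\]
preordered by $\le_e$. The initial segment below $\MP{A}$ is isomorphic to
$\up(\MP{I}_{\MP{A}})$; see Theorem~4.2 and the proof of Theorem~5.5 in
\cite{GSSSS}. Hence
\begin{equation}\label{eq:frame}
\Th_{D,w}(\MP{A})=\Th(\MP{I}_{\MP{A}}).
\end{equation}

In both lattices the class $\MP{N}$ of all non-c.e.\ sets has the least nonzero
degree, which we call $\mathbf{0}'$. Its initial segment has two elements, so
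its theory is classical logic.

\section{The Dyment lattice and intermediate logics: Modeling $\IPC$ inside
every Dyment-Muchnik degree}\label{sec:Dyment}

The first subsection describes the finite algebras that we use. The second
represents them by mass problems. The third proves the existence theorem, and
the fourth shows that singletons never give $\IPC$.

\subsection{The algebraic ingredients}

For a finite nonempty set $N$, let $\mathscr{B}(N)$ consist of the nonempty
families of subsets of $N$ that are closed under subsets, ordered by reverse
inclusion. This is a Brouwer algebra. Its least element is the power set of
$N$, its join is $\cap$, its meet is $\cup$, and
\[
S\to T=\{z\subseteq N:(\forall x\in S)[z\cap x\in T]\}.
\]
Fix a computable sequence of pairwise disjoint finite sets
$N_n\subseteq\omega$, for $n\ge2$, and order $N_n$ as a copy of $\Tr_n$. Let
\[
K_n=\{x\subseteq N_n: N_n\sm x\text{ is not a chain}\},\qquad
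K=\bigcup_{n\ge2}K_n.
\]
Then $K_n\in\mathscr{B}(N_n)$ and $N_n\notin K_n$, and $K_n$ contains
$\{i\}$ for every $i\in N_n$.

\begin{lemma}\label{lem:chains}
$\Th([0,K_n]_{\mathscr{B}(N_n)})\subseteq\Th(\Tr_n)$.
\end{lemma}

\begin{proof}
Let $P$ be the poset of chains of $N_n$ under inclusion, the empty chain
included. The map $S\mapsto\{N_n\sm x:x\in S\sm K_n\}$ is an isomorphism of
$[0,K_n]$ onto $\up(P)$. Send each nonempty chain to its greatest element, and
the empty chain to the root. This is a $p$-morphism of $P$ onto $N_n$.
\end{proof}

\subsection{The computability-theoretic ingredients}\label{ssct:ingr}

\begin{lemma}\label{lem:tag}
Let $\MP{M}$ be nonempty and upwards $\le_e$-closed, and let $\Gamma$ be an
operator such that $\Gamma(X)$ has exactly one tag for each $X\in\MP{M}$. Then
this tag is the same for all $X\in\MP{M}$, and it is the only tag of
$\Gamma(\omega)$.
\end{lemma}

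\begin{proof}
Every tag of $\Gamma(X)$ is a tag of $\Gamma(\omega)$. If $\Gamma(\omega)$ had
two tags, then so would $\Gamma(D)$ for some finite $D$. This is impossible,
since $X\cup D\in\MP{M}$ for $X\in\MP{M}$.
\end{proof}

For the rest of this subsection fix an upwards $\le_e$-closed class
$\MP{U}\subseteq\MP{N}$, pairwise $\le_e$-incomparable sets
$G_0,G_1,\ldots\in\MP{U}$, and a mass problem $\MP{F}$. For finite
$x\subseteq\omega$ let
\[
\MP{H}=\{X\in\MP{U}:(\forall i)[X\nleq_e G_i]\},\qquad
\alpha(x)=\MP{H}\cup\{X:(\exists i\in x)[X\equiv_e G_i]\}.
\]
Each $\alpha(x)$ is nonempty and upwards $\le_e$-closed, and
$\alpha(x)\cap\alpha(y)=\alpha(x\cap y)$. Also,
\begin{equation}\label{eq:G}
\text{if }V\in\alpha(x)\text{ and }V\le_e G_i,\text{ then }i\in x.
\end{equation}
Take a new symbol $*$ and put $\alpha(*)=\MP{H}\to\MP{F}$. This class is empty
when $\MP{F}$ is empty. For a family $S$ of finite sets let
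\[
\gamma(S)=\bigsqcup_{x\in S\cup\{*\}}\alpha(x).
\]
The next two lemmas are a direct version of the method of Skvortsova and
Kuyper; compare \cite[Corollary~4.16]{GSSSS}. The summand $\alpha(*)$ is needed
only in Section~\ref{sec:all}.

\begin{lemma}\label{lem:hom}
Let $N=N_n$ and $S,T\in\mathscr{B}(N)$. Then:
\begin{enumerate}
\item $\gamma(S\cup T)\equiv_D\gamma(S)\sqcup\gamma(T)$ and
$\gamma(S\cap T)\equiv_D\gamma(S)\oplus\gamma(T)$;
\item $\alpha(N)\oplus\gamma(S\to T)\equiv_D
\alpha(N)\oplus(\gamma(S)\to\gamma(T))$;
\item $\alpha(N)\oplus\gamma(K)\equiv_D\alpha(N)\oplus\gamma(K_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only $\gamma(S\cap T)\le_D\gamma(S)\oplus\gamma(T)$ needs comment. Given
$\{x\}\oplus V$ and $\{y\}\oplus W$, output $\{x\cap y\}\oplus(V\oplus W)$,
unless one of the tags is $*$. In that case output the first input with
tag~$*$.

(2) By (1) we have $\gamma(T)\le_D\gamma(S)\oplus\gamma(S\to T)$, which gives
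$\ge_D$. For the converse, suppose we are given $W\in\alpha(N)$ and
$\Gamma\in\gamma(S)\to\gamma(T)$. Let $x\in S$. By Lemma~\ref{lem:tag}, the
sets $\Gamma(\{x\}\oplus V)$ with $V\in\alpha(x)$ all have the same tag
$t(x)\in T\cup\{*\}$, and $t(x)$ is the only tag of
$\Gamma(\{x\}\oplus\omega)$. We wait until all these finitely many tags have
appeared.

Suppose that $t(x)=*$ for some $x$, and take the first such $x$. Let $\Delta$
be the operator that sends $V$ to $\Delta_V(V)$, where $\Delta_V$ is the
content of $\Gamma(\{x\}\oplus V)$. For $V\in\MP{H}$ we have
$\Delta_V\in\MP{H}\to\MP{F}$, so $\Delta(V)\in\MP{F}$. Thus
$\Delta\in\alpha(*)$, and we output $\{*\}\oplus\Delta$.

Otherwise let $z=\{i\in N:(\forall x\in S)[i\in x\Rightarrow i\in t(x)]\}$.
Since $z\cap x\subseteq t(x)$ for all $x\in S$, we have $z\in S\to T$. We
output $\{z\}\oplus(W\oplus\Gamma)$, and must check that
$W\oplus\Gamma\in\alpha(z)$. If not, then $W\oplus\Gamma\equiv_e G_i$ for some
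$i\in N\sm z$, because $W\oplus\Gamma\in\alpha(N)$. Choose $x\in S$ with
$i\in x\sm t(x)$. The content of $\Gamma(\{x\}\oplus G_i)$ is then a member of
$\alpha(t(x))$ below $G_i$, contrary to \eqref{eq:G}.

(3) We have $\gamma(K_n)\subseteq\gamma(K)$. Conversely, given
$W\in\alpha(N)$ and $\{x\}\oplus V\in\gamma(K)$, output $\{*\}\oplus V$ if
$x=*$, and $\{x\cap N\}\oplus(W\oplus V)$ otherwise. Here $x\cap N\in K_n$,
since either $x\in K_n$ or $x\cap N=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\MP{Z}$ be a mass problem. Suppose that for each $n\ge2$ there is
$\MP{X}\ge_D\alpha(N_n)$ such that
\begin{enumerate}
\item[(a)] $\MP{X}\oplus\MP{Z}\equiv_D\MP{X}\oplus\gamma(K_n)$;
\item[(b)] if $S\in\mathscr{B}(N_n)$ and $\gamma(S)\le_D\MP{X}$, then
$N_n\in S$.
\end{enumerate}
Then $\Th_D(\MP{Z})=\IPC$.
\end{lemma}

\begin{proof}
Fix $n$, and let $\mathbf{X},\mathbf{Z}$ be the degrees of $\MP{X},\MP{Z}$. By
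(a), and by (b) for $S=K_n$, we have $\mathbf{Z}\nleq\mathbf{X}$. By (a) and
Lemma~\ref{lem:hom}, the map $S\mapsto[\MP{X}\oplus\gamma(S)]_D$ is a
homomorphism from $[0,K_n]$ into $[\mathbf{X},\mathbf{X}\lor\mathbf{Z}]$. By
(b) it sends only $0$ to $0$. Fact~\ref{fact:alg} and Lemma~\ref{lem:chains}
give $\Th_D(\MP{Z})\subseteq\Th(\Tr_n)$. Now apply Fact~\ref{fact:frames}.
\end{proof}

The new ingredient is a way to store tags so that they cannot be read without
a non-c.e.\ key. Let $A_0,A_1,\dots$ be non-c.e.\ sets and let $L$ be a finite
set. An operator $\Gamma$ is a \emph{labeling} if, for every $m$, there is
$x_m\in L$ with $\Gamma(\{m\}\oplus A_m)=\{x_m\}$. For instance, every
$\vec x\in L^\omega$ gives the labeling
\[
\Gamma_{\vec x}=\{\langle x_m,\{2m\}\rangle:m\in\omega\}.
\]
We write $x^\omega$ for a constant sequence, and $x^ky^\omega$ for the sequence
of $k$ copies of $x$ followed by copies of $y$.

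\begin{lemma}\label{lem:hidden}
Let $\Lambda$ be an $e$-operator such that $\Lambda(\Gamma)$ is a singleton for
every labeling $\Gamma$. Then
$\Lambda(\Gamma_{x^\omega})=\Lambda(\Gamma_{y^\omega})$ for all $x,y\in L$.
\end{lemma}

\begin{proof}
By monotonicity, labelings $\Gamma\subseteq\Gamma'$ have the same image under
$\Lambda$. Suppose that
$\Lambda(\Gamma_{x^\omega})\ne\Lambda(\Gamma_{y^\omega})$. Computations are
finite, so $\Lambda(\Gamma_{x^ky^\omega})=\Lambda(\Gamma_{x^\omega})$ for large
$k$. Hence there is an $m$ such that $\Gamma^x=\Gamma_{x^{m+1}y^\omega}$ and
$\Gamma^y=\Gamma_{x^my^\omega}$ have different images. Let
$\Lambda(\Gamma^x)=\{l\}$, and consider the uniformly computable sets
\[
\Delta_d=(\Gamma^x\cap\Gamma^y)\cup\{\langle x,\{2m,2d+1\}\rangle\}.
\]
If $d\in A_m$, then $\Delta_d$ and $\Delta_d\cup\Gamma^x$ are labelings, so
$l\in\Lambda(\Delta_d)$. If $d\notin A_m$, then $\Delta_d\cup\Gamma^y$ is a
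labeling, so $l\notin\Lambda(\Delta_d)$. Thus
$A_m=\{d:l\in\Lambda(\Delta_d)\}$ is c.e., a contradiction.
\end{proof}

\subsection{There is a suitable Dyment degree in every nontrivial
Dyment-Muchnik degree}

\begin{theorem}\label{thm:Dyment}
For every nonempty unsolvable mass problem $\MP{A}$ there is
$\MP{Z}\equiv_{D,w}\MP{A}$ with $\Th_D(\MP{Z})=\IPC$.
\end{theorem}

\begin{proof}
Let $\MP{U}$ be the upwards $\le_e$-closure of $\MP{A}$. It contains a total
function, and above that function there are pairwise incomparable total
functions $G_0,G_1,\dots$. Take $\MP{F}=\emptyset$, so that the tag $*$ never
occurs. Let $A_0,A_1,\dots$ list the countable class $\MP{U}\sm\MP{H}$, and put
\[
\MP{D}=\bigsqcup_{m\in\omega}\{A_m\},\qquad \MP{Z}=\MP{D}\sqcup\gamma(K).
\]
Every member of $\MP{Z}$ lies in $\MP{U}$. Every member of $\MP{U}$ is some
$A_m$ or belongs to $\MP{H}=\alpha(\emptyset)$. So
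$\MP{Z}\equiv_{D,w}\MP{A}$.

Fix $n\ge2$ and use labelings with $L=K_n$. Let $\MP{X}$ consist of all
$\Gamma\oplus W$ such that $\Gamma$ is a labeling, with labels $x_m$, and
$W\in\alpha(x_m)$ for all $m$. Clearly $\MP{X}\ge_D\alpha(N_n)$. We verify the
conditions of Lemma~\ref{lem:criterion}.

(a) We have $\MP{Z}\le_D\gamma(K_n)$. From $\Gamma\oplus W\in\MP{X}$ and
$\{m\}\oplus A_m$ we uniformly enumerate $\{x_m\}\oplus W$, so
$\gamma(K_n)\le_D\MP{X}\oplus\MP{D}$. Lemma~\ref{lem:hom}(3) gives
$\gamma(K_n)\le_D\MP{X}\oplus\gamma(K)$. Hence
$\gamma(K_n)\le_D\MP{X}\oplus\MP{Z}$.

(b) Suppose that $\Phi(\MP{X})\subseteq\gamma(S)$ for an $e$-operator $\Phi$.
Let $\Lambda(\Gamma)$ be the set of tags of $\Phi(\Gamma\oplus\omega)$. If
$\Gamma$ is a labeling, then $\Gamma\oplus W\in\MP{X}$ for all $W\in\MP{H}$. So
by Lemma~\ref{lem:tag}, $\Lambda(\Gamma)$ consists of a single element of $S$.
By Lemma~\ref{lem:hidden} there is $z\in S$ with
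$\Lambda(\Gamma_{x^\omega})=\{z\}$ for all $x\in K_n$.

Now let $i\in N_n$ and $x=\{i\}$. The set $\Gamma_{x^\omega}\oplus G_i$ belongs
to $\MP{X}$ and is below $G_i$. Its image under $\Phi$ has tag $z$, so the
content of this image is a member of $\alpha(z)$ below $G_i$. By \eqref{eq:G},
$i\in z$. Therefore $N_n=z\in S$.
\end{proof}

\subsection{Singletons in the Dyment lattice}

One cannot in general take $\MP{Z}=\MP{A}$ in Theorem~\ref{thm:Dyment}. Let
$\theta$ be the conjunction of the formulas
\[
p_j\to\neg p_i\quad\text{and}\quad\neg p_i\to(p_j\lor p_k),
\qquad\text{where }\{i,j,k\}=\{0,1,2\},
\]
and let $\chi$ be $\theta\to(p_0\lor p_1\lor p_2)$. Then $\chi\notin\IPC$.
Indeed, $\chi$ fails at the root of the tree with three leaves when $p_i$ is
true only at the $i$-th leaf.

\begin{theorem}\label{thm:singleton}
For every non-c.e.\ set $B$ we have $\chi\in\Th_D(\{B\})$. In particular,
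$\Th_D(\{B\})\ne\IPC$.
\end{theorem}

\begin{proof}
Interpret $p_i$ by $\MP{P}_i$, and write $\neg\MP{P}_i=\MP{P}_i\to\{B\}$. A
solution of $\theta$ uniformly gives operators
\[
\Delta_{ji}\in\MP{P}_j\to\neg\MP{P}_i\quad(i\ne j),\qquad
\Gamma_i\in\neg\MP{P}_i\to\bigsqcup_{l\ne i}\MP{P}_l.
\]
From these we must uniformly enumerate a member of
$\bigsqcup_{l<3}\MP{P}_l$.

The class $\neg\MP{P}_i$ contains the constant operator with value $B$, and it
is closed under unions of two members. By monotonicity, the tag of
$\Gamma_i(\Sigma)$ therefore has the same value $t(i)\ne i$ for all
$\Sigma\in\neg\MP{P}_i$.

For $\{i,j,k\}=\{0,1,2\}$ define an operator $\Sigma_j^i$ as follows. If $k$ is
a tag of $\Gamma_i(\Delta_{ji}(C))$ and $C'$ is the content of that set, then
$\Sigma_j^i(C)=(\Delta_{jk}(C))(C')$. Otherwise $\Sigma_j^i(C)=\emptyset$. The
axioms of $\Sigma_j^i$ can be enumerated uniformly from the given solution. For
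$C\in\MP{P}_j$, the set $\Sigma_j^i(C)$ is $B$ if $t(i)\ne j$, and is empty if
$t(i)=j$. Put $\Sigma_j=\Sigma_j^i\cup\Sigma_j^k$. Then:
\begin{enumerate}
\item The union of $\Sigma_j$ with the constant operator lies in
$\neg\MP{P}_j$. Hence $\Gamma_j(\Sigma_j)$ has no tag other than $t(j)$.
\item Unless $t(i)=t(k)=j$, we have $\Sigma_j\in\neg\MP{P}_j$. In that case
$\Gamma_j(\Sigma_j)$ has tag $t(j)$ and belongs to $\bigsqcup_{l<3}\MP{P}_l$.
\end{enumerate}

The map $t$ has no fixed point, so exactly one of five alternatives holds.
Either $t(i)=t(k)=j$ for one of the three values of $j$, or $t$ is one of the
two cyclic permutations. We enumerate the three sets $\Gamma_l(\Sigma_l)$ and
wait until their tags display one of these alternatives. By (1), only the true
alternative can be displayed.

If $t(i)=t(k)=j$ with $i<k$, then (2) applies to $\Sigma_i$ and to $\Sigma_k$.
So this alternative is displayed, and we output $\Gamma_i(\Sigma_i)$. If $t$ is
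cyclic, then (2) applies to all three operators. So again the alternative is
displayed, and we output $\Gamma_0(\Sigma_0)$.
\end{proof}

\section{The Dyment-Muchnik lattice and intermediate logics: Natural initial
segments modeling $\IPC$}\label{sec:DM}

A splitting class must be able to move \emph{any} finitely many of its members
out of the class by a single join, and $\mathcal{K}$-pairs can make this
impossible. We ask for less: only certain objects that we choose ourselves need
to be moved. The first subsection makes this precise. The second supplies the
objects and the necessary extension lemmas. The third proves the main theorem,
and the fourth treats two countable classes.

\subsection{Splitting sequences}

\begin{definition}\label{def:seq}
Let $\MP{I}$ be a nonempty downwards $\le_e$-closed class. A \emph{splitting
sequence} for $\MP{I}$ is a sequence $(Y_\nu,U_\nu)_{\nu<\kappa}$, indexed by
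an ordinal, with the following properties. The sets $Y_\nu$ list $\MP{I}$, each
member occurring infinitely often. Each $U_\nu$ is a nonempty upwards closed
subset of $\MP{I}$. Finally,
\begin{enumerate}
\item[(S1)] $Y_\nu<_e W$ for all $W\in U_\nu$;
\item[(S2)] if $\mu<\nu$ and $Y_\nu\notin U_\mu$, then
$U_\mu\cap U_\nu=\emptyset$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:seq}
If $\MP{I}$ has a splitting sequence, then $\Th(\MP{I})=\IPC$.
\end{lemma}

\begin{proof}
For $Y\in\MP{I}$ let $b(Y)=\{\nu:Y\in U_\nu\}$. We make four observations.

(i) \emph{If $\mu<\nu$ and $U_\mu$ meets $U_\nu$, then $Y_\nu\in U_\mu$ and
$U_\nu\subseteq U_\mu$.} This follows from (S2) and (S1).

(ii) \emph{$b(Y_\nu)\subseteq\nu$.} By (S1), $Y_\nu\notin U_\nu$. If
$Y_\nu\in U_\lambda$ with $\lambda>\nu$, then $U_\nu\subseteq U_\lambda$. So
these sets meet, and (i) gives $U_\lambda\subseteq U_\nu$. Then
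$Y_\nu\in U_\nu$, a contradiction.

(iii) \emph{If $W\in U_\nu$, then $b(W)\cap\nu=b(Y_\nu)$.} One inclusion comes
from (i), and the other from (ii) and (S1). It follows that $b(Y)$ is an
initial segment of $b(Y')$ whenever $Y\le_e Y'$.

(iv) \emph{For each $\nu$ there is $W\ge_e Y_\nu$ in $\MP{I}$ with
$b(W)=b(Y_\nu)\cup\{\nu\}$.} Take $W=Y_\lambda$ for the least $\lambda$ with
$Y_\lambda\in U_\nu$. If $\rho\in b(W)$ and $\rho>\nu$, then $\rho<\lambda$ by
(ii) and $Y_\rho\in U_\nu$ by (i). This contradicts the choice of $\lambda$.
Now use (iii).

Fix $n\ge2$. Choose numbers $i_\nu<n$ so that every pair $(Y,i)$ with
$Y\in\MP{I}$ and $i<n$ occurs as some $(Y_\nu,i_\nu)$. List the $i_\nu$ with
$\nu\in b(Y)$ in increasing order of $\nu$. Let $h(Y)\in\Tr_n$ consist of the
first $n$ terms of this list, or of all its terms if there are fewer. By (iii),
$h$ is order preserving. By (iv), every immediate successor of $h(Y)$ is $h(W)$
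for some $W\ge_e Y$. By (S1), $h(\emptyset)$ is the root. So $h$ is a
$p$-morphism onto $\Tr_n$, and Fact~\ref{fact:frames} applies.
\end{proof}

\subsection{Tame extensions and towers}

\begin{definition}
A set $Z$ is \emph{tame over} $Y$ if $Y\le_e Z$ and every partial function
below $Z$ has an extension below $Y$. A partial function $\phi$ \emph{secures}
a set $X$ if $X$ is below every extension of $\phi$. A \emph{tower} is a
sequence of partial functions $(\phi_n)_{n\in\omega}$ in which each
$\phi_{n+1}$ secures $\phi_n$.
\end{definition}

Tameness is transitive, and if $Z$ is tame over $Y$, then the same total
functions are below $Y$ and $Z$. Tameness over $\emptyset$ is the computable
extension property of Kalimullin and Puzarenko \cite{KP}; see also \cite{GKMS}.
Towers will serve as substitutes for total functions, which are not available
in a class such as the quasi-minimal sets. They share the following feature
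with total functions:
\begin{equation}\label{eq:tower}
\text{if $\phi_n\nleq_e Y$, then $\phi_{n+1}$ has no extension below $Y$.}
\end{equation}

We say that $Z$ \emph{avoids} a class $\MP{C}$ if no member of $\MP{C}$ is
below $Z$. In the next three lemmas $\MP{C}$ is a countable class. Each proof
meets countably many requirements, one at each stage. The first is a variant of
the usual exact pair construction.

\begin{lemma}\label{lem:bound}
Let $Y_0\le_e Y_1\le_e\cdots$ all avoid $\MP{C}$. There is a set $Z$ above all
the $Y_n$ that avoids $\MP{C}$, and such that every partial function below $Z$
has an extension below some $Y_n$.
\end{lemma}

\begin{proof}
We choose finite sets $\emptyset=P_0\subseteq P_1\subseteq\cdots$ with
$P_{k+1}\sm P_k\subseteq\{\langle n,m\rangle:n\ge k\}$, and put
\[
Z=\{\langle n,m\rangle:m\in Y_n\}\cup\bigcup_kP_k.
\]
The $n$-th column of $Z$ differs finitely from $Y_n$, so $Y_n\le_e Z$. At stage
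$k$ we consider an $e$-operator $\Theta$ and the set
\[
M=\Theta\big(P_k\cup\{\langle n,m\rangle:n\ge k\text{ or }m\in Y_n\}\big).
\]
Then $M\le_e Y_k$ and $\Theta(Z)\subseteq M$. Any given finite subset of $M$
can be put into $\Theta(Z)$ by a suitable choice of $P_{k+1}$.

To ensure that $\Theta(Z)\ne E$ for a given $E\in\MP{C}$, note that $M\ne E$.
If $M\nsubseteq E$, put an element of $M\sm E$ into $\Theta(Z)$. Otherwise
$\Theta(Z)\subseteq M\subsetneq E$ already.

For the condition on partial functions, suppose first that $M$ is not
single-valued. Then put two conflicting pairs into $\Theta(Z)$. Otherwise $M$
is an extension of $\Theta(Z)$ below $Y_k$.
\end{proof}

The second lemma is a join theorem in the style of Posner and Robinson
\cite{PR}. Its forcing is a variant of that in \cite[Lemma~5.6]{GSSSS}. The
last step of the proof rules out a $\mathcal{K}$-pair \cite{Kalimullin}, and is
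related to the fact that a total degree is never half of a nontrivial
relativized $\mathcal{K}$-pair (see \cite{dichotomy}).

\begin{lemma}\label{lem:cup}
Suppose that $Y$ avoids $\MP{C}$ and that the partial function $\phi$ has no
extension below $Y$. For every set $F$ there is a set $Z$ that is tame over
$Y$, avoids $\MP{C}$, and satisfies $F\le_e Z\oplus\phi$. If
$\MP{C}=\emptyset$, then $Z$ can be taken arithmetical in
$Y\oplus\phi\oplus F$.
\end{lemma}

\begin{proof}
We build an operator $\Gamma$ with $\Gamma(\phi)=F$, and put
$Z=Y\oplus\Gamma$. At the start of stage $s$ we have a finite set $\Gamma_s$ of
axioms and a finite set $D_s\subseteq\phi$, both empty for $s=0$. Every axiom
$\langle x,D\rangle$ added from then on will have $D\supseteq D_s$.

At stage $s$ we consider an $e$-operator $\Theta$. For $d\in\omega$, let $R_d$
be the set of all axioms $\langle x,D\rangle$ with
$D\supseteq D_s\cup\{d\}$, and let
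\[
M_d=\Theta\big(Y\oplus(\Gamma_s\cup R_d)\big).
\]
These sets are below $Y$ uniformly in $d$. Two moves are available.
\begin{enumerate}
\item[(A)] If $d\notin\phi$, we can put any given finite subset of $M_d$ into
$\Theta(Z)$ by adding finitely many axioms from $R_d$. These axioms contribute
nothing to $\Gamma(\phi)$. We keep $D_{s+1}=D_s$.
\item[(B)] If $d\in\phi$, we can ensure that $\Theta(Z)\subseteq M_d$ by
setting $D_{s+1}=D_s\cup\{d\}$.
\end{enumerate}
After the move, we add the axiom $\langle s,D_{s+1}\rangle$ if $s\in F$. This
guarantees that $\Gamma(\phi)=F$.

\emph{Tameness.} If $M_d$ is not single-valued for some $d\notin\phi$, use (A)
to put two conflicting pairs into $\Theta(Z)$. If $M_d$ is single-valued for
some $d\in\phi$, use (B); then $M_d$ is an extension of $\Theta(Z)$ below $Y$.
One of these cases applies, since otherwise
$\phi=\{d:M_d\text{ is not single-valued}\}$ would be below $Y$.

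\emph{Avoiding $E\in\MP{C}$.} If $M_d\nsubseteq E$ for some $d\notin\phi$, use
(A). If $E\nsubseteq M_d$ for some $d\in\phi$, use (B). Either move ensures
that $\Theta(Z)\ne E$. Suppose that neither case applies, and let
$Q_m=\{d:m\in M_d\}$. These sets are below $Y$ uniformly in $m$. If
$m\notin E$, then $Q_m\subseteq\phi$, so $Q_m$ is single-valued. If $m\in E$,
then $Q_m\supseteq\phi$, so $Q_m$ is not single-valued, by the hypothesis on
$\phi$. Hence $E=\{m:Q_m\text{ is not single-valued}\}\le_e Y$, a
contradiction.

If $\MP{C}=\emptyset$ and we always choose least witnesses, the construction
asks only arithmetical questions of bounded complexity about
$Y\oplus\phi\oplus F$. This gives the last statement.
\end{proof}

\begin{lemma}\label{lem:secure}
If $Z$ avoids $\MP{C}$, then there is a partial function $\phi$ that secures
$Z$, avoids $\MP{C}$, and is such that every total function below $\phi$ is
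below $Z$.
\end{lemma}

\begin{proof}
A \emph{condition} is a finite string $p$ over $\{0,1,\bot\}$ such that
$p(\langle m,j\rangle)=0$ whenever $\langle m,j\rangle<|p|$ and $m\notin Z$.
The set of conditions is below $Z$. Let $\hat p$ be the finite partial function
obtained from $p$ by reading $\bot$ as ``undefined''. We build an increasing
sequence of conditions $p$, and let $\phi$ be the union of the $\hat p$.

For each $m\in Z$ we arrange that $\phi(\langle m,j\rangle)=1$ for some $j$. We
also let the lengths of the conditions tend to infinity, so that
$\phi(\langle m,j\rangle)=0$ for all $j$ if $m\notin Z$. Then
$Z=\{m:(\exists j)[\psi(\langle m,j\rangle)=1]\}$ for every extension $\psi$ of
$\phi$. So $\phi$ secures $Z$.

Let $p$ be the current condition and $\Theta$ an $e$-operator. Let $M$ be the
union of the sets $\Theta(\hat q)$ over all conditions $q$ extending $p$. Then
$M\le_e Z$ and $\Theta(\phi)\subseteq M$. Given $E\in\MP{C}$, we have
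$M\ne E$. So either $\Theta(\phi)\subsetneq E$ already, or we can extend $p$ to
put an element of $M\sm E$ into $\Theta(\phi)$.

It remains to treat total functions. If $M$ is single-valued and
$\Theta(\phi)$ is a total function, then $\Theta(\phi)=M\le_e Z$. So suppose
that there are conditions $q_0,q_1$ extending $p$ with
$\langle x,y_i\rangle\in\Theta(\hat q_i)$ and $y_0\ne y_1$. After padding with
zeros, they have the same length $l$. Extend $p$ to a condition $q$ of length
$l$ by writing $\bot$ wherever this is allowed and $0$ elsewhere. Then
$\hat q\subseteq\hat q_0\cap\hat q_1$.

If no condition $q'$ extending $q$ puts a pair $\langle x,y\rangle$ into
$\Theta(\hat q')$, pass to $q$. Then $\Theta(\phi)$ is not total. Otherwise
take such $q'$ and $y$, and choose $i$ with $y\ne y_i$. Replace the first $l$
entries of $q'$ by $q_i$. The resulting condition $q''$ extends $p$ and
satisfies $\hat q''\supseteq\hat q'\cup\hat q_i$. After passing to $q''$, the
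set $\Theta(\phi)$ is not single-valued.
\end{proof}

For a real $r$, let $L_r$ and $R_r$ be the sets of rationals smaller and larger
than $r$, respectively. These are the basic examples of $\mathcal{K}$-pairs.
The argument for the next lemma is well known; compare \cite[Lemma~7.1]{KNP}.

\begin{lemma}\label{lem:cuts}
The following statements hold, and so do those obtained by interchanging $L$
and $R$.
\begin{enumerate}
\item If $r$ is irrational and $R_r\nleq_e Y$, then $Y\oplus L_r$ is tame over
$Y$.
\item If $E\nleq_e Y$, then $E\le_e Y\oplus L_r$ for only countably many $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Theta(Y\oplus L_r)$ be single-valued. If $\Theta(Y\oplus L_q)$ is
single-valued for some rational $q>r$, it is an extension below $Y$. Otherwise
$R_r=\{q:\Theta(Y\oplus L_q)\text{ is not single-valued}\}\le_e Y$.

(2) If $\Theta(Y\oplus L_r)=\Theta(Y\oplus L_{r'})=E$ with $r<r'$, then
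$E=\Theta(Y\oplus L_q)\le_e Y$ for any rational $q$ between $r$ and $r'$. So
each $e$-operator works for at most one $r$.
\end{proof}

\subsection{A splitting sequence in the $e$-degrees}

The classes $\MP{I}_{\MP{A}}$ that we consider have size continuum, while the
lemmas above can handle only countably many earlier choices at a time. Kuyper
\cite{KuyperMuchnik} met the same difficulty for the hyperimmune-free Turing
degrees, and assumed the continuum hypothesis. We instead place the earlier
choices on a tree of height $\omega_1$, so that only countably many of them
matter at any stage. This device comes from the construction of completely
separable almost disjoint families \cite{Shelah, MRS}. Here
$\mathcal{K}$-pairs play the role that a splitting family plays there.

\begin{theorem}\label{thm:main}
Let $\MP{A}$ be a nonempty unsolvable mass problem, all but countably many of
whose members have total degree. Then $\Th_{D,w}(\MP{A})=\IPC$.
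\end{theorem}

\begin{proof}
Let $\MP{I}=\MP{I}_{\MP{A}}$, fix $F\in\MP{A}$, and let $\MP{C}$ be the
countable class of those members of $\MP{A}$ that do not have total degree. We
use the following observation repeatedly.
\begin{itemize}
\item[($\dagger$)] If $Y\in\MP{I}$, every total function below $Z$ is below
$Y$, and $Z$ avoids $\MP{C}$, then $Z\in\MP{I}$.
\end{itemize}
For $Y\in\MP{I}$, write $Y\sqsubseteq Z$ if $Z\in\MP{I}$ and $Z$ is tame over
$Y$. This relation is reflexive and transitive. For a tower $\vec\phi$ let
\[
U(\vec\phi)=\{W\in\MP{I}:(\forall n)[\phi_n\le_e W]\}.
\]

\begin{sublemma}\label{sub:bound}
If $Y_0\sqsubseteq Y_1\sqsubseteq\cdots$, then there is $Z$ with
$Y_n\sqsubseteq Z$ for all $n$.
\end{sublemma}

\begin{proof}[Proof of Sublemma~\ref{sub:bound}]
Take $Z$ from Lemma~\ref{lem:bound}. A partial function below $Z$ has an
extension below some $Y_k$, and hence one below $Y_0$. So $Z$ is tame over
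every $Y_n$, and $Z\in\MP{I}$ by ($\dagger$).
\end{proof}

\begin{sublemma}\label{sub:tower}
For every $Z\in\MP{I}$ there is a tower $\vec\phi$ such that $U(\vec\phi)$ is
nonempty and all its members are above $Z$.
\end{sublemma}

\begin{proof}[Proof of Sublemma~\ref{sub:tower}]
Iterate Lemma~\ref{lem:secure} to obtain $\phi_0$ securing $Z$, then $\phi_1$
securing $\phi_0$, and so on. Then $Z\le_e\phi_0\le_e\phi_1\le_e\cdots$. Each
$\phi_n$ avoids $\MP{C}$ and bounds only total functions that are below $Z$.
The upper bound given by Lemma~\ref{lem:bound} has the same two properties. By
($\dagger$) it lies in $U(\vec\phi)$.
\end{proof}

Choose distinct irrationals $r_\xi$, for $\xi<\omega_1$, whose binary
expansions compute $F$. Then $F\le_e L_{r_\xi}\oplus R_{r_\xi}$. Let
\[
V_\xi^1=\{W\in\MP{I}:L_{r_\xi}\le_e W\},\qquad
V_\xi^0=\{W\in\MP{I}:W\oplus L_{r_\xi}\notin\MP{I}\}.
\]
These are disjoint upwards closed subsets of $\MP{I}$. For $\delta<\omega_1$
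and $\eta\in2^\delta$, let $V_\eta$ be the set of $W\in\MP{I}$ that lie in
$V_\xi^{\eta(\xi)}$ for all $\xi<\delta$. If neither of $\eta,\eta'$ extends
the other, then $V_\eta\cap V_{\eta'}=\emptyset$.

\begin{sublemma}\label{sub:split}
For every $Y\in\MP{I}$ there is $\delta<\omega_1$ such that, for continuum many
$\eta\in2^\delta$, the set $V_\eta$ contains some $Z\sqsupseteq Y$.
\end{sublemma}

\begin{proof}[Proof of Sublemma~\ref{sub:split}]
We first prove two claims about an arbitrary $X\in\MP{I}$.

\emph{For every $\xi$ there is $Z\sqsupseteq X$ in $V_\xi^0\cup V_\xi^1$.} If
$X\in V^0_\xi$, take $Z=X$. Otherwise $Z=X\oplus L_{r_\xi}$ lies in $\MP{I}$.
Then $F\nleq_e Z$, so $R_{r_\xi}\nleq_e X$. By Lemma~\ref{lem:cuts}(1), $Z$ is
tame over $X$.

\emph{For some $\xi$, each of $V_\xi^0$ and $V_\xi^1$ contains some
$Z\sqsupseteq X$.} Only countably many sets are below $X$, and $\MP{C}$ is
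countable. So by Lemma~\ref{lem:cuts}(2) we can choose $\xi$ such that neither
$L_{r_\xi}$ nor $R_{r_\xi}$ is below $X$, and both $X\oplus L_{r_\xi}$ and
$X\oplus R_{r_\xi}$ avoid $\MP{C}$. By Lemma~\ref{lem:cuts}(1) and
($\dagger$), both joins are $\sqsupseteq X$. The first lies in $V_\xi^1$ and
the second in $V_\xi^0$.

Using the second claim, define sets $X_\sigma$ and ordinals $\xi_\sigma$ for
$\sigma\in2^{<\omega}$. Start with $Y$ at the empty string, and require that
$X_\sigma\sqsubseteq X_{\sigma i}\in V^i_{\xi_\sigma}$ for $i=0,1$. Let
$\delta<\omega_1$ exceed all the $\xi_\sigma$.

Given $x\in2^\omega$, use Sublemma~\ref{sub:bound} to take a
$\sqsubseteq$-upper bound of the sets $X_{x\restriction n}$. Starting from this
bound, apply the first claim in turn to each of the countably many
$\xi<\delta$, and take a $\sqsubseteq$-upper bound again. The result is some
$Z\sqsupseteq Y$ in $V_{\eta_x}$, for some $\eta_x\in2^\delta$. Since
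$\eta_x(\xi_{x\restriction n})=x(n)$ for all $n$, the map $x\mapsto\eta_x$ is
one-one.
\end{proof}

We now build a splitting sequence. Let $\mathfrak{c}$ be the least ordinal of
cardinality continuum, and let $(Y_\nu)_{\nu<\mathfrak{c}}$ list $\MP{I}$ with
each member occurring infinitely often. By recursion we choose towers
$\vec\phi^{\,\nu}$ and pairwise distinct sequences $\eta_\nu\in2^{<\omega_1}$.
The sets $U_\nu=U(\vec\phi^{\,\nu})$ will be nonempty, will satisfy (S1) and
(S2), and will have $U_\nu\subseteq V_{\eta_\nu}$.

At stage $\nu$, apply Sublemma~\ref{sub:split} to $Y_\nu$, obtaining $\delta$.
Each earlier $\eta_\mu$ extends at most one member of $2^\delta$, and there are
fewer than continuum many $\mu<\nu$. So we can choose $\eta_\nu\in2^\delta$ and
$Z_0\in V_{\eta_\nu}$ such that $Y_\nu\sqsubseteq Z_0$ and no earlier
$\eta_\mu$ equals or extends $\eta_\nu$. Note that
$Y_\nu\notin V_{\eta_\nu}$, because $Y_\nu$ is also below a member of $V_\eta$
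for some other $\eta\in2^\delta$.

Let $\mu_0,\mu_1,\dots$ list those $\mu<\nu$ such that $Y_\nu\notin U_\mu$ and
$\eta_\mu$ is an initial segment of $\eta_\nu$. There are at most countably
many of them, since $\delta$ is countable and the $\eta_\mu$ are distinct.

Suppose that $Z_k\sqsupseteq Y_\nu$ has been defined. As
$Y_\nu\notin U_{\mu_k}$, \eqref{eq:tower} gives a term $\psi_k$ of the tower
$\vec\phi^{\,\mu_k}$ with no extension below $Y_\nu$. By tameness, $\psi_k$ has
no extension below $Z_k$. Lemma~\ref{lem:cup} and ($\dagger$) give
$Z_{k+1}\sqsupseteq Z_k$ with $F\le_e Z_{k+1}\oplus\psi_k$. Let $Z$ be a
$\sqsubseteq$-upper bound of the $Z_k$, and let $\vec\phi^{\,\nu}$ be the tower
given for $Z$ by Sublemma~\ref{sub:tower}.

The set $U_\nu$ is nonempty, and its members are above $Z_0$. Hence
$U_\nu\subseteq V_{\eta_\nu}$. As $Y_\nu\le_e Z_0$ and
$Y_\nu\notin V_{\eta_\nu}$, condition (S1) holds.

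For (S2), let $\mu<\nu$ and $Y_\nu\notin U_\mu$. If $\eta_\mu$ and $\eta_\nu$
are incomparable, then
$U_\mu\cap U_\nu\subseteq V_{\eta_\mu}\cap V_{\eta_\nu}=\emptyset$. Otherwise
$\mu=\mu_k$ for some $k$. A member of $U_\mu\cap U_\nu$ would then be above
$Z_{k+1}\oplus\psi_k$, hence above $F$, which is impossible in $\MP{I}$.

Thus $\MP{I}$ has a splitting sequence. The theorem follows from
Lemma~\ref{lem:seq} and \eqref{eq:frame}.
\end{proof}

\begin{corollary}\label{cor:natural}
We have $\Th_{D,w}(\MP{A})=\IPC$ in each of the following cases:
\begin{enumerate}
\item $\MP{A}$ is a nonempty class of noncomputable total functions;
\item $\MP{A}$ is a nonempty countable class of non-c.e.\ sets, for instance a
singleton.
\end{enumerate}
In particular, the class of all sets that are c.e.\ or quasi-minimal has theory
$\IPC$.
\end{corollary}

\begin{proof}
Both cases are instances of Theorem~\ref{thm:main}. For the last statement, let
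$\MP{A}$ consist of all noncomputable total functions and use
\eqref{eq:frame}.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} fails if continuum many members of nontotal degree are
allowed. If $\MP{A}=\{X:X\nleq_e B\}$, then $\MP{I}_{\MP{A}}$ has a greatest
element, and so it validates $\neg p\lor\neg\neg p$. Under the continuum
hypothesis, the cardinality bound in the theorem is therefore optimal. We do
not know whether ZFC suffices to replace ``countably many'' by ``fewer than
continuum many''.
\end{remark}

\subsection{More natural classes in the $e$-degrees}

The two classes in the next theorem are not splitting classes
\cite[Corollaries~5.15 and~5.16]{GSSSS}. For them, total functions can take the
place of towers. We need an effective form of Selman's theorem \cite{Selman},
of the kind proved by Soskov \cite{Soskov}.

\begin{lemma}\label{lem:Selman}
Let $g_1,\dots,g_k$ be total functions, none of them below $Y$. There is a
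total function $h>_e Y$ such that no $g_i$ is below $h$ and
$h'\le_T J_e(Y)\oplus g_1\oplus\dots\oplus g_k$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Y\oplus\omega$, assume that $Y$ has distinct elements
$y_0,y_1$. We build $h$ by finite extensions, using only strings with entries
in $Y$. At stage $e$ we perform four steps, each time writing $\sigma$ for the
current string.

First, append $e$ if $e\in Y$. Second, append $y_1$ if
$\langle|\sigma|,y_0\rangle\in\Phi_e(Y)$, and append $y_0$ otherwise. These two
steps ensure that $Y<_e h$. Third, extend $\sigma$ so as to put $e$ into $h'$,
if this is possible. Fourth, treat each $i$ in turn as follows. Let $M$ be the
union of the sets $\Phi_e(\tau)$ over all permitted $\tau$ extending $\sigma$.
Since $M\le_e Y$, there is a least $m$ on which $M$ and the graph of $g_i$
disagree. If $m\in M$, extend $\sigma$ to put $m$ into $\Phi_e(h)$. In either
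case $\Phi_e(h)\ne g_i$.

All steps are computable in $J_e(Y)\oplus g_1\oplus\dots\oplus g_k$, and the
third step decides whether $e\in h'$.
\end{proof}

\begin{theorem}\label{thm:countable}
Let $\MP{I}$ be the class of low sets, or the class of arithmetical sets $X$
with $J_e(\emptyset)\nleq_e X$. Then $\Th_{D,w}(2^\omega\sm\MP{I})=\IPC$.
\end{theorem}

\begin{proof}
Both classes are countable and downwards closed. It suffices to prove the
following claim: \emph{if $Y\in\MP{I}$ and $g_1,\dots,g_k\in\MP{I}$ are total
functions not below $Y$, then there is a total $h\in\MP{I}$ with $h>_e Y$ and
$h\oplus g_i\notin\MP{I}$ for all $i$.} Indeed, list $\MP{I}$ as
$(Y_\nu)_{\nu<\omega}$ with infinite repetition. Obtain $h_\nu$ by applying the
claim to $Y_\nu$ and those earlier $h_\mu$ that are not below $Y_\nu$. The sets
$U_\nu=\{W\in\MP{I}:h_\nu\le_e W\}$ then give a splitting sequence.

For the low sets, Lemma~\ref{lem:Selman} gives a low total $h_0>_e Y$ that
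computes no $g_i$. Kuyper \cite[Theorem~4.3]{KuyperMuchnik} proved that the low
Turing degrees form a splitting class. So there is a low total $h>_T h_0$ such
that no $h\oplus g_i$ is low.

For the second class, let $F$ be the characteristic function of $\emptyset'$,
so that $F\equiv_e J_e(\emptyset)$. Apply Lemma~\ref{lem:cup} successively to
$g_1,\dots,g_k$, with $\MP{C}=\emptyset$. This is permitted because a total
function is its only extension, and tame extensions add no total functions. We
obtain an arithmetical $Z$, tame over $Y$, with $F\le_e Z\oplus g_i$ for all
$i$. By tameness $F\nleq_e Z$. Lemma~\ref{lem:Selman}, applied to $Z$ and $F$,
now gives an arithmetical total $h>_e Z$ with $F\nleq_e h$.
\end{proof}

Our methods leave the following open.

\begin{question}
Does the class of $\Sigma^0_2$ sets that are c.e.\ or quasi-minimal have theory
$\IPC$? Is there a mass problem $\MP{A}$ of total functions with
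$\Th_D(\MP{A})=\IPC$?
\end{question}

\section{Evaluating the initial segments above $\mathbf{0}'$}\label{sec:all}

We finish with a statement about arbitrary degrees. Kuyper
\cite{KuyperMedvedev} proved that the theory of every nontrivial factor of the
Medvedev lattice is contained in $\JAN$, and our argument for $\mathscr{M}_D$
adapts his relativization of Skvortsova's construction. The result for
$\mathscr{M}_{D,w}$ has no counterpart in the Muchnik lattice, where a minimal
Turing degree produces an initial segment with three elements.

\begin{theorem}\label{thm:below}
Let $\mathscr{M}$ be $\mathscr{M}_D$ or $\mathscr{M}_{D,w}$, and let
$\mathbf{A}>\mathbf{0}'$. There is a nonzero $\mathbf{Z}\le\mathbf{A}$ with
$\Th([\mathbf{0},\mathbf{Z}]_{\mathscr{M}})=\IPC$. Consequently,
$\IPC\subseteq\Th([\mathbf{0},\mathbf{A}]_{\mathscr{M}})\subseteq\JAN$.
\end{theorem}

\begin{proof}
Let $\MP{A}$ be a mass problem of degree $\mathbf{A}$.

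\emph{The Dyment lattice.} Since $\MP{A}\nleq_D\MP{N}$, for each $e$ there is a
non-c.e.\ set $C_e$ with $\Phi_e(C_e)\notin\MP{A}$. Let $G_0,G_1,\dots$ be the
columns of a set that is sufficiently Cohen generic relative to all the $C_e$.
They are non-c.e.\ and pairwise $\le_e$-incomparable, and no $C_e$ is below any
of them. Use the notation of Subsection~\ref{ssct:ingr} with $\MP{U}=\MP{N}$
and $\MP{F}=\MP{A}$. Every $C_e$ lies in $\MP{H}$, so $\MP{A}\nleq_D\MP{H}$.
Let $\MP{Z}=\gamma(K)$. Then $\MP{Z}\le_D\alpha(*)\le_D\MP{A}$.

We apply Lemma~\ref{lem:criterion} with $\MP{X}=\alpha(N_n)$. Condition (a) is
Lemma~\ref{lem:hom}(3). For (b), suppose that
$\Phi(\MP{X})\subseteq\gamma(S)$ for an $e$-operator $\Phi$. By
Lemma~\ref{lem:tag}, all these images have the same tag $z$. If $z=*$, then
$(\MP{H}\to\MP{A})\le_D\MP{H}$, which gives $\MP{A}\le_D\MP{H}$, a
contradiction. So $z\in S$. Applying \eqref{eq:G} to the content of
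$\Phi(G_i)$, for each $i\in N_n$, shows that $z=N_n$.

\emph{The Dyment-Muchnik lattice.} Since $\MP{A}\nleq_{D,w}\MP{N}$, there is a
non-c.e.\ set $A\in\MP{I}_{\MP{A}}$. Let $Q$ be the disjoint union of the trees
$N_n$. Slaman and Sorbi \cite{SlamanSorbi} proved that every countable partial
order embeds below every nonzero $e$-degree. So there are sets
$A_q,B_q\le_e A$, for $q\in Q$, such that $A_p\le_e B_q$ if and only if
$p\ne q$. Let $s(X)=\{q\in Q:X\nleq_e B_q\}$. Then $s$ is monotone,
$s(X\oplus Y)=s(X)\cup s(Y)$, and $s(A_q)=\{q\}$. Put
\[
\MP{I}=\{X\le_e A: s(X)\text{ is a chain in }Q\},\qquad
\MP{Z}=2^\omega\sm\MP{I}.
\]
The class $\MP{I}$ is downwards closed and $\MP{A}\subseteq\MP{Z}$. Hence
$\MP{I}_{\MP{Z}}=\MP{I}$ and $\MP{Z}\le_{D,w}\MP{A}$.

The sets $X\in\MP{I}$ such that $s(X)$ contains the root of $N_n$ form a
nonempty upwards closed subset of $\MP{I}$. On this subset,
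$X\mapsto\max s(X)$ is a $p$-morphism onto $N_n$: if $\max s(X)\le q$, then
$X\oplus A_q$ lies in $\MP{I}$ and is sent to $q$. By Fact~\ref{fact:frames}
and \eqref{eq:frame}, $\Th_{D,w}(\MP{Z})=\IPC$.

\emph{The inclusion in $\JAN$.} The segment $[\mathbf{0},\mathbf{Z}]$ is closed
under the join, meet and implication of $[\mathbf{0},\mathbf{A}]$. So every
negation-free formula valid in $[\mathbf{0},\mathbf{A}]$ belongs to $\IPC$. By
Jankov's theorem \cite{Jankov}, every intermediate logic with this property is
contained in $\JAN$.
\end{proof}

Since $[\mathbf{0},\mathbf{0}']$ has classical logic as its theory, the
hypothesis $\mathbf{A}>\mathbf{0}'$ cannot be weakened.

\end{document}
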